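\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=27mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{W^m_p(\R)}
\newcommand{\NW}{\mathcal W_{m,p}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bx}{\hspace{10mm}$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE Sobolev functions on subsets of the real line:\\[2mm]
a short proof of the trace theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}
\hrule\medskip
\noindent{\bf Abstract}
\medskip

We give a short self-contained proof of Shvartsman's description, in terms of divided differences, of the restrictions of $\W$-functions, $1<p\le\infty$, to an arbitrary closed subset of the line. For a finite set, an almost optimal extension is an explicit telescoping sum of Lagrange polynomials with cutoffs. The general case follows by compactness.
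\medskip
\hrule

\tableofcontents

\section{Introduction.}

The purpose of this paper is to give a short proof of the trace theorem of Shvartsman \cite{Sh1} for Sobolev functions of one variable. Let $m\in\N$ and $p\in[1,\infty]$. The space $\W$ consists of the real functions $F\in C^{m-1}(\R)$ such that $F^{(m-1)}$ is locally absolutely continuous and
\[
\|F\|_{\W}=\sum_{k=0}^m\|F^{(k)}\|_{L_p(\R)}<\infty .
\]

\begin{problem}\label{PR}
Given $E\subset\R$ and $f:E\to\R$, decide from the values of $f$ whether it is the restriction of a function in $\W$, and find the order of magnitude of its trace norm
\[
\|f\|_{\W|_E}=\inf\{\|F\|_{\W}: F\in\W,\ F|_E=f\}.
\]
\end{problem}

The answer involves the divided differences $\Delta^kf$, which are recalled in Section 2. Whenever we write a finite set as $X=\{x_0<\dots<x_n\}$, we put $x_i=+\infty$ for $i>n$ and
\begin{equation}\label{WEIGHT}
w_i=\min\{1,\,x_{i+m}-x_i\},\qquad i=0,\dots,n.
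\end{equation}
For $p<\infty$ let
\[
\NW(f:E)=\sup_{X\subset E,\ m<\#X<\infty}\ \left(\sum_{k=0}^m\ \sum_{i=0}^{n-k}w_i\,|\Delta^kf[x_i,\dots,x_{i+k}]|^p\right)^{1/p},
\]
and for $p=\infty$ let
\[
\mathcal W_{m,\infty}(f:E)=\sup\{|\Delta^kf[S]|:\ S\subset E,\ \#S=k+1,\ 0\le k\le m\}.
\]

The following variational extension criterion is the main result of \cite{Sh1} (Theorem 1.2 there). It is stated there for closed sets; our proof does not use closedness.

\begin{theorem}[Shvartsman]\label{MAIN}
Let $m\in\N$, $p\in(1,\infty]$, and let $E\subset\R$ have at least $m+1$ points. Then $f:E\to\R$ is the restriction of a function in $\W$ if and only if $\NW(f:E)<\infty$. Moreover,
\[
\frac{1}{m(m+1)}\,\NW(f:E)\le\|f\|_{\W|_E}\le C\,\NW(f:E),
\]
where $C$ depends only on $m$.
\end{theorem}

We deduce it from a statement about finite sets. For a function $f$ on $X=\{x_0<\dots<x_n\}$, $n\ge0$, put
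\[
D_i=\max_{0\le k\le\min\{m,\,n-i\}}|\Delta^kf[x_i,\dots,x_{i+k}]|,
\qquad
N_p(f:X)=\left(\sum_{i=0}^n w_i\,D_i^{\,p}\right)^{1/p},
\]
and $N_\infty(f:X)=\max_iD_i$.

\begin{theorem}\label{FIN}
Let $m\in\N$, $p\in[1,\infty]$, and let $f$ be a function on a nonempty finite set $X\subset\R$.

(i) If $F\in\W$ and $F|_X=f$, then $N_p(f:X)\le m\,\|F\|_{\W}$.

(ii) There is a function $F_X\in C^\infty(\R)$ such that $F_X|_X=f$, $F_X(x)=0$ whenever $\dist(x,X)>1/2$, and
\[
\|F_X\|_{\W}\le C\,N_p(f:X)
\]
with $C$ depending only on $m$. The map $f\mapsto F_X$ is linear and does not depend on $p$.
\end{theorem}

For $p>1$ the resulting formula for the trace norm is the finite case of \cite[Theorem 1.3]{Sh1}. Here it comes first, and Theorem \ref{MAIN} is its consequence.
\medskip

We now turn to earlier work. Most of it concerns the homogeneous version of Problem~\ref{PR}, in which only $\|F^{(m)}\|_{L_p(\R)}$ is measured. The case $p=\infty$ goes back to Whitney \cite{W}. For increasing sequences the homogeneous problem was solved by Favard \cite{Fav} ($p=\infty$) and de Boor \cite{dB1}. Golomb \cite{Gol} reduced arbitrary sets to finite ones by a limiting argument, and Shvartsman \cite{Sh2} treated closed sets directly by Whitney's method. For sequences with bounded steps, Est\'evez \cite{Es} showed how to pass from the homogeneous norm to the full norm, and he suggested using cutoffs in long gaps.

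The only proof of Theorem \ref{MAIN} known to us is that of \cite{Sh1} and its long version \cite{Sh3}. It fills the long gaps of $E$ with new points, extends $f$ to them by zero, applies the homogeneous trace theorem to the enlarged set, and then estimates the $L_p$-norm of the extension. In \cite{Sh1} this takes twelve lemmas, mostly comparisons between sums of divided differences of different orders. They come on top of the homogeneous theorems of \cite{dB1,Sh2} and an inequality for intermediate derivatives. Our proof needs none of these comparisons and no earlier extension theorem.
\medskip

Here is the idea. Suppose that the gaps of $X$ have length at most $1$. Let $P_i$ be the Lagrange polynomial of $f$ at those of the points $x_i,\dots,x_{i+m-1}$ which are finite, and let $P_{n+1}=0$. Let $\theta$ be a smooth step from $1$ down to $0$. Then the extension is
\begin{equation}\label{FORMULA}
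F_X(x)=\theta(x_0-x)\,\sum_{i=0}^n\theta\left(\frac{x-x_i}{w_i}\right)\big(P_i(x)-P_{i+1}(x)\big).
\end{equation}

Blending consecutive Lagrange polynomials is the method of Favard and de Boor \cite{Fav,dB1,dB2} for the homogeneous problem. Products of a step function with a polynomial vanishing at consecutive nodes appear in de Boor's dual functionals for B-splines \cite{dB3}. Luli also pasted interpolating polynomials together (see the account in \cite{Es}). What we add is to continue the chain $P_0,P_1,\dots$ through polynomials of decreasing degree \emph{all the way to zero}, and to take the weights \eqref{WEIGHT} as the widths of the steps. The leading coefficients of the last differences $P_i-P_{i+1}$ are then divided differences of order less than $m$, and these carry weight $1$ because $x_{i+m}=+\infty$. As a result, a single pointwise inequality bounds all the derivatives of the sum to the right of $x_0$.

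The necessity argument in Section 3 is a condensed form of those in \cite{Es,Sh1}. The passage to infinite sets in Section 4.2 is a version of Golomb's reduction.

\section{Divided differences: notation and basic facts.}

From now on $C$ stands for positive constants that depend only on $m$. When $p=\infty$ we put $1/p=0$, and inequalities between sums of $p$-th powers are to be read as the corresponding inequalities between maxima. We write $|J|$ for the length of an interval $J$ and $\mathbf 1_J$ for its indicator function.

For distinct points $t_0,\dots,t_k$, the divided difference $\Delta^kf[t_0,\dots,t_k]$ is the coefficient of $x^k$ in the polynomial $L$ of degree at most $k$ that equals $f$ at these points. We use three textbook facts; see \cite[Ch.~4, \S7]{DL}. Let $t_0<\dots<t_k$.
\medskip

$(\bigstar1)$ If $k\ge1$, then
\[
(t_k-t_0)\,\Delta^kf[t_0,\dots,t_k]=\Delta^{k-1}f[t_1,\dots,t_k]-\Delta^{k-1}f[t_0,\dots,t_{k-1}].
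\]

$(\bigstar2)$ (Newton's formula.) $L(x)=\sum_{d=0}^k\Delta^df[t_0,\dots,t_d]\,\prod_{j=0}^{d-1}(x-t_j)$.
\medskip

$(\bigstar3)$ If $F\in C^k(\R)$, then $\Delta^kF[t_0,\dots,t_k]=F^{(k)}(\xi)/k!$ for some $\xi\in[t_0,t_k]$.
\medskip

Given $X=\{x_0<\dots<x_n\}$, let $U_i=[x_i,x_{i+m})$ for $i=0,\dots,n$. A point of $[x_j,x_{j+1})$ lies in $U_i$ only if $j-m<i\le j$. Hence
\begin{equation}\label{OVERLAP}
\sum_{i=0}^n\mathbf 1_{U_i}\le m .
\end{equation}

Each $D_i$ is the largest of at most $m+1$ of the divided differences that occur in the definition of $\NW$. Therefore, for every $p\in[1,\infty]$,
\begin{equation}\label{COMPARE}
\sup_{X\subset E,\ m<\#X<\infty}N_p(f:X)\ \le\ \NW(f:E)\ \le\ (m+1)\sup_{X\subset E,\ 0<\#X<\infty}N_p(f:X).
\end{equation}
(For the second inequality with $p=\infty$, take $X=S$.)

Finally, we need the simplest Sobolev inequality.

\begin{lemma}\label{SOB}
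Let $J$ be a closed interval with $0<|J|\le1$, let $F^{(m-1)}$ be absolutely continuous on $J$, and let $g=\sum_{k=0}^m|F^{(k)}|$. Then
\[
|F^{(k)}(\xi)|\le|J|^{-1/p}\,\|g\|_{L_p(J)}\qquad\text{for all }\xi\in J,\ 0\le k<m .
\]
\end{lemma}

{\it Proof.} Average the inequality $|F^{(k)}(\xi)|\le|F^{(k)}(t)|+\int_J|F^{(k+1)}|$ over $t\in J$. Since $|J|\le 1$, this gives $|F^{(k)}(\xi)|\le|J|^{-1}\int_Jg$. Now apply H\"older's inequality.\bx

\section{The variational extension criterion: necessity.}

{\it Proof of Theorem \ref{FIN}\,(i).} Let $g=\sum_{k=0}^m|F^{(k)}|$. We claim that
\begin{equation}\label{LOCAL}
|\Delta^kf[x_i,\dots,x_{i+k}]|\le w_i^{-1/p}\,\|g\|_{L_p(U_i)}\qquad\text{for }0\le k\le\min\{m,n-i\}.
\end{equation}

Let $k<m$. By $(\bigstar3)$, the left-hand side is at most $|F^{(k)}(\xi)|$ for some $\xi\in U_i$. Since $w_i\le|U_i|$, the closure of $U_i$ contains a closed interval $J\ni\xi$ of length $w_i$. Lemma \ref{SOB} gives \eqref{LOCAL}.

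Let $k=m$. By $(\bigstar1)$ and $(\bigstar3)$, there are $\xi,\eta\in[x_i,x_{i+m}]$ such that
\[
|\Delta^mf[x_i,\dots,x_{i+m}]|\le\frac{|F^{(m-1)}(\xi)-F^{(m-1)}(\eta)|}{|U_i|}\le\frac1{|U_i|}\int_{U_i}g\le|U_i|^{-1/p}\,\|g\|_{L_p(U_i)},
\]
and \eqref{LOCAL} follows again from $w_i\le|U_i|$.

Thus $w_i^{1/p}D_i\le\|g\|_{L_p(U_i)}$ for every $i$. By \eqref{OVERLAP},
\[
N_p(f:X)\le m^{1/p}\,\|g\|_{L_p(\R)}\le m\,\|F\|_{\W}.\hspace{10mm}\Box
\]

Together with \eqref{COMPARE}, this shows that $\NW(f:E)\le m(m+1)\|F\|_{\W}$ for every extension $F\in\W$ of a function $f:E\to\R$. This proves the necessity part of Theorem~\ref{MAIN} and its lower bound for the trace norm.

\section{The variational extension criterion: sufficiency.}

\subsection{Extension from a finite set.}

{\it Proof of Theorem \ref{FIN}\,(ii).} Fix once and for all a function $\theta\in C^\infty(\R)$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1/2,\infty)$.
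\medskip

{\it Step 1. Removing long gaps.} Cut $X$ at every gap of length greater than $1$, and call the pieces $X_\nu$. Replacing $X$ by the piece that contains $x_i$ cannot increase $D_i$. It also leaves $w_i$ unchanged: either $x_{i+m}$ belongs to the same piece, or the weight equals $1$ both before and after the cut. Hence
\[
\sum_\nu N_p(f:X_\nu)^p\le N_p(f:X)^p .
\]
The closed $1/2$-neighborhoods of the pieces are disjoint. So if (ii) holds for each piece, then it holds for $X$ with $F_X=\sum_\nu F_{X_\nu}$.

We may therefore assume that $x_{i+1}-x_i\le1$ for all $i<n$. Put $T_i=[x_i,x_i+w_i)$. Then $T_i\subset U_i$, and
\begin{equation}\label{GAPS}
[x_i,x_{i+1})\subset T_i\quad\text{for }i<n,\qquad\quad x_j-x_i\le m\,w_i\quad\text{for }i\le j\le\min\{i+m,n\}.
\end{equation}
Indeed, the last inequality is clear if $w_i=x_{i+m}-x_i$, and if $w_i=1$ it holds because each gap has length at most $1$.
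\medskip

{\it Step 2. The interpolant.} For $0\le i\le n$ let $d_i=\min\{m-1,n-i\}$, and let $P_i$ be the polynomial of degree at most $d_i$ that equals $f$ at $x_i,\dots,x_{i+d_i}$. Put $P_{n+1}=0$ and
\[
Q_i=P_i-P_{i+1},\qquad\theta_i(x)=\theta\left(\frac{x-x_i}{w_i}\right),\qquad G=\sum_{i=0}^n\theta_i\,Q_i .
\]
The polynomial $Q_i$ has degree at most $d_i$ and vanishes at $x_{i+1},\dots,x_{i+d_i}$. Comparing the coefficients of $x^{d_i}$ and using $(\bigstar1)$, we get
\begin{equation}\label{QI}
Q_i(x)=c_i\prod_{j=i+1}^{i+d_i}(x-x_j),\qquad
c_i=\begin{cases}
-(x_{i+m}-x_i)\,\Delta^mf[x_i,\dots,x_{i+m}]&\text{if }i+m\le n,\\[1mm]
\Delta^{n-i}f[x_i,\dots,x_n]&\text{if }i+m>n.
\end{cases}
\end{equation}

Let us evaluate $G$ at a point $x_j\in X$. If $i\le j-m$, then $x_j-x_i\ge w_i$, so $\theta_i(x_j)=0$. If $j-m<i<j$, then $Q_i(x_j)=0$. If $i\ge j$, then $\theta_i(x_j)=1$. Hence
\[
G(x_j)=\sum_{i\ge j}Q_i(x_j)=P_j(x_j)=f(x_j).
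\]
Note also that $G=P_0$ on $(-\infty,x_0]$ and $G=0$ on $[x_n+1/2,\infty)$.
\medskip

{\it Step 3. The pointwise estimate.} We claim that
\begin{equation}\label{POINT}
|G^{(k)}(x)|\le C\sum_{i=0}^nD_i\,\mathbf 1_{T_i}(x)\qquad\text{for all }x\ge x_0,\ 0\le k\le m .
\end{equation}

By \eqref{GAPS}, each linear factor in \eqref{QI}, and in Newton's formula $(\bigstar2)$ for $P_i$, has absolute value at most $m\,w_i$ on $T_i$. So the $k$-th derivative of a product of $d<m$ such factors is at most $C\,w_i^{\,d-k}$ in absolute value on $T_i$, and it is zero if $k>d$. Next,
\[
|c_i|\le m\,D_i\,w_i^{\,m-d_i}.
\]
In the first case of \eqref{QI} this follows from \eqref{GAPS}, since $m-d_i=1$. In the second case it holds because $w_i=1$. Thus, on $T_i$ and for $0\le k\le m$,
\[
|P_i^{(k)}|\le C\,D_i,\qquad|Q_i^{(k)}|\le C\,D_i\,w_i^{\,m-k},\qquad|\theta_i^{(k)}|\le C\,w_i^{-k}.
\]
The Leibniz rule gives $|(\theta_iQ_i)^{(k)}|\le C\,D_i\,w_i^{\,m-k}$ on $T_i$. Since $w_i\le1$, we conclude that
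\begin{equation}\label{THREE}
|P_i^{(k)}|+|Q_i^{(k)}|+|(\theta_iQ_i)^{(k)}|\le C\,D_i\qquad\text{on }T_i,\quad 0\le k\le m .
\end{equation}

For $x\ge x_n+1$ the left-hand side of \eqref{POINT} is zero. Let $x_0\le x<x_n+1$, and let $j$ be the largest index with $x_j\le x$. Then $x\in T_j$, by \eqref{GAPS} if $j<n$, and because $w_n=1$ if $j=n$. For $i>j$ we have $\theta_i=1$ near $x$, and these terms of $G$ add up to $P_{j+1}=P_j-Q_j$. For $i\le j$ we have $\theta_i=0$ near $x$ unless $x\in T_i$. Therefore, near $x$,
\[
G=P_j-Q_j+\sum_{i:\ x\in T_i}\theta_i\,Q_i ,
\]
and \eqref{POINT} follows from \eqref{THREE}.

We have $|T_i|=w_i$, and by \eqref{OVERLAP} no point lies in more than $m$ of the intervals $T_i$. So the $L_p$-norm of $\sum_iD_i\mathbf 1_{T_i}$ is at most $m\,N_p(f:X)$, and \eqref{POINT} yields
\begin{equation}\label{RIGHT}
\sum_{k=0}^m\|G^{(k)}\|_{L_p[x_0,\infty)}\le C\,N_p(f:X).
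\end{equation}

{\it Step 4. The left end.} Put $F_X(x)=\theta(x_0-x)\,G(x)$; this is formula \eqref{FORMULA}. The function $F_X$ is smooth, linear in $f$ and independent of $p$. It equals $G$ on $[x_0,\infty)$, so $F_X|_X=f$. It vanishes outside $[x_0-1/2,\,x_n+1/2]$, which is the closed $1/2$-neighborhood of $X$.

In view of \eqref{RIGHT}, it remains to estimate $F_X$ on $I=[x_0-1/2,\,x_0]$, where $G=P_0$. Lemma \ref{SOB} with $J=[x_0,x_0+1]$ and \eqref{RIGHT} give
\[
|P_0^{(k)}(x_0)|=|G^{(k)}(x_0)|\le C\,N_p(f:X),\qquad0\le k<m .
\]
Since $\deg P_0<m$, Taylor's formula shows that $P_0$ and all its derivatives are bounded on $I$ by $C\,N_p(f:X)$. By the Leibniz rule, so are $F_X,F_X',\dots,F_X^{(m)}$. As $|I|\le1$, their $L_p(I)$-norms satisfy the same bound. Hence $\|F_X\|_{\W}\le C\,N_p(f:X)$.\bx

\subsection{Extension from an arbitrary set.}

The following standard fact is the only place where we need $p>1$.

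\begin{lemma}\label{COMP}
Let $1<p\le\infty$ and $R\ge0$. The ball $B_R=\{F\in\W:\|F\|_{\W}\le R\}$ is compact in the topology of pointwise convergence.
\end{lemma}

{\it Proof.} The map $F\mapsto(F,F',\dots,F^{(m)})$ embeds $\W$ isometrically in $L_p(\R)^{m+1}$, which is a dual space because $p>1$. Its image consists of the tuples $(F_0,\dots,F_m)$ such that $\int F_k\varphi'=-\int F_{k+1}\varphi$ for all $\varphi\in C_c^\infty(\R)$ and $k<m$, so it is weak-$*$ closed. By the Banach--Alaoglu theorem, $B_R$ is weak-$*$ compact. Point evaluations are weak-$*$ continuous, since
\[
F(x)=\int_0^1\big(F(x+t)-(1-t)F'(x+t)\big)\,dt .
\]
The lemma follows.\bx

{\it Proof of the sufficiency part of Theorem \ref{MAIN}.} Suppose that $\NW(f:E)<\infty$. Put $R=C\,\NW(f:E)$, where $C$ is the constant from Theorem \ref{FIN}\,(ii). Consider the closed subsets
\[
K_x=\{F\in B_R:\ F(x)=f(x)\},\qquad x\in E,
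\]
of the compact space $B_R$. Any finitely many points of $E$ lie in a finite set $X\subset E$ with $\#X>m$. By Theorem \ref{FIN}\,(ii) and \eqref{COMPARE}, the function $F_X$ belongs to $K_x$ for every $x\in X$. Thus the sets $K_x$ have the finite intersection property, and some $F$ belongs to all of them. This function satisfies $F|_E=f$ and $\|F\|_{\W}\le C\,\NW(f:E)$.

This finishes the proof of Theorem \ref{MAIN}.\bx

{\it Further remarks.}
\smallskip

$(\bigstar1)$ The argument also gives the bounded linear extension operator whose existence is \cite[Theorem 1.6]{Sh1}. Fix an ultrafilter on the family of nonempty finite sets $X\subset E$ which contains $\{X:x\in X\}$ for each $x\in E$. Let $1<p\le\infty$, and let $f$ have finite trace norm. By the two parts of Theorem \ref{FIN}, all the functions $F_X$ lie in $B_R$ with $R=C\,\|f\|_{\W|_E}$. By Lemma \ref{COMP}, they converge pointwise along the ultrafilter to a function $Tf\in B_R$. The operator $T$ is linear and independent of $p$. Moreover, $Tf=f$ on $E$, and $Tf(x)=0$ whenever $\dist(x,E)>1/2$.
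\smallskip

$(\bigstar2)$ Although Theorem \ref{FIN} includes $p=1$, Theorem \ref{MAIN} fails for this exponent. For example, if $m=1$, $E=\R$ and $f=\mathbf 1_{[0,1]}$, then $\mathcal W_{1,1}(f:\R)\le4$, while $f$ is not continuous.

\end{document}
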